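\documentclass[headings=small,parskip=half]{scrartcl}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\fe}{\mathfrak e}
\newcommand{\sx}{\mathsf x}
\DeclareMathOperator{\reach}{reach}

\title{On the sharp interface limit of stochastic phase-field models of cell motility with singular diffusion}
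\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a class of stochastic phase-field models of cell motility converges to a moving boundary problem as the interface width $\eps$ tends to zero. The models couple a forced Allen--Cahn equation for the cell shape $\phi$ to stochastic reaction-diffusion equations with the singular diffusion $\phi^{-1}\nabla\cdot(\phi\nabla c)$. We treat both the conservative form and the slow-membrane form, in every dimension $d\ge2$. In the limit, the membrane moves by forced mean curvature flow and the concentrations solve a stochastic reaction-diffusion system inside it, with a boundary condition that distinguishes the two forms. We show that this problem has a unique solution until the first geometric singularity of the membrane. Up to that time, the phase-field model converges to it in probability at the rate $\eps^{1/2-\delta}$, for every $\delta>0$.
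\end{abstract}

\textbf{MSC (2020).} 35B25, 35R35, 53E10, 60H15, 92C17

\section{Introduction}

Phase-field methods are a standard way to simulate a crawling cell together with the chemistry inside it, see \cite{KLR,SRL,ASB,CGR} and the review \cite{AB}. The cell is encoded by an order parameter $\phi$ that passes from $0$ to $1$ across a layer of width $\eps$. This width is artificial. The models are used because, for small $\eps$, they are expected to reproduce a moving boundary problem in which a reaction-diffusion system is confined to the cell and pushes on its membrane. The purpose of this article is to prove this.

On the torus $\T$, $d\ge2$, we consider a phase-field $\phi$ and concentrations $c=(c_1,\dots,c_n)$ that satisfy
\begin{equation}\label{PF}
\left\{\begin{aligned}
\partial_t\phi&=\Delta\phi-\eps^{-2}\phi(1-\phi)(1-2\phi)+F(c,\Lambda^\eps)|\nabla\phi|,\\
\dd c_i+\theta\frac{\partial_t\phi}{\phi}c_i\,\dd t&=\Big(\frac{D_i}{\phi}\nabla\cdot(\phi\nabla c_i)+f_i(\phi,c,\Lambda^\eps)+\frac2\eps\phi(1-\phi)j_i(c,\Xi)\Big)\dd t\\
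&\qquad+\sigma_i(\phi)\eta_i(c_i)\,\dd W_i .
\end{aligned}\right.
\end{equation}
The vector $\Lambda^\eps=(\int\phi,\int\phi c)$ collects the volume and the contents of the cell. The noise $W$ is white in time and coloured in space, and $\Xi$ is an Ornstein--Uhlenbeck field acting at the membrane.

The parameter $\theta\in\{0,1\}$ selects one of two forms in common use. For $\theta=1$ the second line is a balance law for $\phi c$, as in \cite{SRL,CGR}. For $\theta=0$ the term containing $\partial_t\phi$ is dropped, on the grounds that the membrane is slow. This is the form of Alonso, Stange and Beta \cite{ASB}. Saef and Stannat \cite{SS}, whose work is our starting point, constructed global martingale solutions for it at fixed $\eps$. They point out that their method does not extend to $\theta=1$.

We show that the limit consists of a region $\cO_t$, with boundary $\Gamma_t$, and concentrations on it such that
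\begin{equation}\label{SI}
\left\{\begin{aligned}
V&=-H+F(c,\Lambda)&&\text{on }\Gamma_t,\\
\dd c_i&=\big(D_i\Delta c_i+f_i(1,c,\Lambda)\big)\dd t+\sigma_i(1)\eta_i(c_i)\,\dd W_i&&\text{in }\cO_t,\\
D_i\partial_\nu c_i+\theta Vc_i&=j_i(c,\Xi)&&\text{on }\Gamma_t.
\end{aligned}\right.
\end{equation}
Here $\nu$ is the outer normal, $V$ the normal velocity, $H$ the mean curvature, and $\Lambda=(|\cO_t|,\int_{\cO_t}c)$. Theorem~\ref{thm:limit} states that \eqref{SI} has a unique solution until the curvature of the membrane blows up or the membrane touches itself. Our main result, Theorem~\ref{thm:main}, states that up to this time $\phi$, $\phi c$ and the diffuse surface area converge at the rate $\eps^{1/2-\delta}$.

Moving boundary problems for deterministic models of this type have been derived by matched asymptotic expansions, see Liu, Cheng and Li \cite{LCL} and, for the underlying diffuse domain method, \cite{LLRV}. The convergence theorems for that method known to us concern a phase-field that is a prescribed function of the distance to a given boundary \cite{ALS,BES,HJX}. For a different motility model, Berlyand, Potomkin and Rybalko \cite{BPR} justified the limit in one dimension. Sharp interface limits are also known for Allen--Cahn equations coupled to a nondegenerate equation on the whole domain \cite{AHM,HL}, and for randomly forced Allen--Cahn equations \cite{Fu,We,XZ}. We know of no earlier convergence theorem for the coupled system \eqref{PF}, even without noise. As for \eqref{SI}, a deterministic special case is the osmosis model solved by Lippoth and Prokert \cite{LP}. Stochastic moving boundary problems in one dimension are studied in \cite{KM}.

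To compare the interfaces we use the relative entropy and the bulk error of Fischer, Laux and Simon \cite{FLS}. The new work lies in comparing the concentrations, where there are two obstacles.

The first comes from the singular diffusion. It is symmetric with respect to $\phi\,\dd x$, so an energy estimate involves $\partial_t\phi$. The relative entropy controls derivatives of $\psi=3\phi^2-2\phi^3$, whose tails are much thinner than those of $\phi$. We bridge this gap with the identity
\begin{equation}\label{cubic}
\phi(1-\phi)(1-2\phi)=\phi-\psi .
\end{equation}
It shows that $\phi$ is close to the solution $\rho$ of the linear equation $\eps^2(\partial_t-\Delta)\rho+\rho=\psi$. We use $\rho$ as the weight. It almost symmetrises the singular diffusion, and its derivatives are averages of those of $\psi$.

The second obstacle comes from the noise. It does not respect the boundary condition, so the second derivatives of the limit $c$ cannot be expected to be bounded near $\Gamma_t$. These derivatives enter the Gronwall constant. We prove that, outside a layer of width $\eps^2$, they are of size at most $|\log\eps|^{3/4}$ in mean square. Weighting the two errors by different powers of $|\log\eps|$ then limits the loss to a factor $\eps^{-o(1)}$.

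The proof uses the cubic nonlinearity in \eqref{PF}, diagonal and spatially smooth noise, and well-prepared initial data. We make no claim beyond the first singularity, nor about optimality of the rate.

The article is organised as follows. Section~\ref{sec:setting} contains the assumptions. In Section~\ref{sec:limit} we solve \eqref{SI} and estimate its boundary layer. Section~\ref{sec:conv} proves the convergence theorem, and Section~\ref{sec:appl} applies it to models from biophysics. Two fixed point arguments are deferred to the appendix.

\section{Mathematical Setting and Assumptions}\label{sec:setting}

We fix a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. Integrals without a domain are over $\T$, and $\|\cdot\|_q$ is the norm of $L^q(\T)$.

\begin{assumption}\label{A1}
The constants $D_i$ are positive and $\eta_i\in C_c^\infty(\R)$. The functions $F,f_i,\sigma_i,j_i$ are smooth and bounded, with bounded derivatives of all orders. For $j_i$, these bounds are only required locally uniformly in $\Xi$.
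\end{assumption}

\begin{assumption}\label{A2}
The pair $(W,\widetilde W)$ is an $(\mathcal F_t)$-Wiener process in $H^s(\T;\R^{2n})$ for every $s$, possibly degenerate. Moreover $\dd\Xi=-k_0\Xi\,\dd t+\dd\widetilde W$, with $k_0\ge0$ and a smooth deterministic $\Xi(0)$. We write $q_i(x)=\mathbb E\,W_i(1,x)^2$.
\end{assumption}

\begin{assumption}\label{A3}
The open set $\cO_0\subset\T$ has a nonempty smooth boundary $\Gamma_0$. The function $c_0\in C^\infty(\T;\R^n)$ satisfies the boundary condition in \eqref{SI} at $t=0$, with $V$ given by the first line of \eqref{SI}. System \eqref{PF} starts from $c_0$ and $\phi_0=(1+e^{-\tilde r/\eps})^{-1}$. Here $\tilde r$ is smooth, positive in $\cO_0$, negative outside $\overline{\cO_0}$, and equal to the signed distance near $\Gamma_0$.
\end{assumption}

\begin{assumption}\label{A4}
If $\theta=1$, then $\eta_i(0)=0$. If $\theta=0$, then $c_0$ takes values in a box $\mathcal K=\prod_i[a_i,b_i]$ with $\operatorname{supp}\eta_i\subset[a_i,b_i]$. In that case $f_i,j_i\ge0$ on the face $\{c_i=a_i\}$ of $\mathcal K$, and $f_i,j_i\le0$ on the face $\{c_i=b_i\}$.
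\end{assumption}

These assumptions hold throughout. For $\theta=0$, the last one is the invariance condition used in \cite{SS}. Since $\phi_0$ is smooth and positive, solving \eqref{PF} for fixed $\eps$ is routine, and we do so in the appendix.

\begin{lemma}\label{lem:exist}
For each $\eps>0$, system \eqref{PF} has a global adapted solution $(\phi^\eps,c^\eps)$. Almost surely, on bounded time intervals, $0<\phi^\eps<1$, $\phi^\eps\in W^{2,1}_q$ for all $q<\infty$, and $c^\eps$ is continuous with $\nabla c^\eps\in L^2$. If $\theta=0$, then $c^\eps$ takes values in $\mathcal K$.
\end{lemma}

Here $W_q^{2,1}$ is the parabolic Sobolev space. We write $\cC^a$ for the parabolic H\"older space with $a$ derivatives in space and $a/2$ in time. We fix
\[
p=2(d+2),\qquad \beta\in(1-1/p,1),
\]
so that $W^{2,1}_p\subset\cC^{3/2}$. On a lateral boundary, $\cC^\beta$ is contained in the trace space $\mathbb F=W_p^{1-1/p,(1-1/p)/2}$ and acts on it by multiplication.

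We use two classical facts, see \cite[Chapter IV]{LSU}, \cite{Li} and \cite{DHP}. On a smooth bounded domain, consider the uniformly parabolic problem
\[
\partial_tv-a^{kl}\partial_{kl}v-a^k\partial_kv=G,\qquad \mathbf n\cdot\nabla v=g,\qquad v(0)=v_0,
\]
where $\mathbf n$ is uniformly transversal to the boundary and $\mathbf n\cdot\nabla v_0=g$ at $t=0$.
\begin{enumerate}
\item[(L1)] If $a^{kl},\mathbf n\in\cC^\beta$ and $a^k\in L^\infty$, there is a unique solution with $\|v\|_{W_p^{2,1}}\le C(\|G\|_{L^p}+\|g\|_{\mathbb F}+\|v_0\|_{W_p^{2-2/p}})$.
\item[(L2)] If $a^{kl},a^k\in\cC^a$ and $\mathbf n\in\cC^{1+a}$ with $0<a<1$, then $\|v\|_{\cC^{2+a}}\le C(\|G\|_{\cC^a}+\|g\|_{\cC^{1+a}}+\|v_0\|_{C^{2+a}})$. The local interior and boundary versions of this estimate hold as well. So do solvability and the same estimate on a closed manifold.
\end{enumerate}
By a change of variables, both apply on moving domains of class $\cC^{2+\beta}$, with $a\le\beta$.

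\section{Solution theory of the moving boundary problem}\label{sec:limit}

Let $r(t,\cdot)$ be the signed distance to $\Gamma_t$, positive in $\cO_t$. On $\Gamma_t$ we have $\nu=-\nabla r$, $H=-\Delta r$ and $V=\partial_tr$. By $\reach\Gamma_t$ we mean the largest radius with which $\cO_t$ satisfies the interior and exterior ball conditions.

We remove the stochastic integral by the transformation of Doss and Sussmann \cite{Do,Su}. Put $Z_i=\sigma_i(1)W_i$, and let $\Theta_i(a,v)$ solve $\partial_a\Theta_i=\eta_i(\Theta_i)$, $\Theta_i(0,v)=v$. We omit the index $i$ where possible and write derivatives of $\Theta$ as subscripts. Then $\Theta_v>0$ and $\Theta_a=\Theta_v\,\eta(v)$. By It\^o's formula, the substitution $c_i=\Theta_i(Z_i,v_i)$ turns \eqref{SI} into
\begin{equation}\label{RP}
V=-H+F(c,\Lambda),\qquad \partial_tv_i-D_i\Delta v_i=G_i\ \text{ in }\cO_t,\qquad\partial_\nu v_i=g_i\ \text{ on }\Gamma_t,
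\end{equation}
where
\begin{align*}
\Theta_vG_i&=D_i\big(\Theta_a\Delta Z_i+\Theta_{aa}|\nabla Z_i|^2+2\Theta_{av}\nabla Z_i\cdot\nabla v_i+\Theta_{vv}|\nabla v_i|^2\big)\\
&\qquad-\tfrac12\sigma_i(1)^2q_i\Theta_{aa}+f_i(1,c,\Lambda),\\
g_i&=-\eta_i(v_i)\,\nu\cdot\nabla Z_i+\frac{j_i(c,\Xi)-\theta\,(F(c,\Lambda)-H)\,c_i}{D_i\Theta_v}.
\end{align*}

\begin{definition}[Regular solution]
Fix a path of the noise. A pair $(\cO,c)$ is a regular solution of \eqref{SI} on a compact time interval if
\begin{enumerate}[(i)]
\item locally in time, $\cO_t$ is a deformation of a smooth domain, bounded by a normal graph of class $\cC^{2+\beta}$ over the boundary of that domain;
\item $v_i=\Theta_i(-Z_i,c_i)$ belongs to $W_p^{2,1}$ on the space-time domain, and \eqref{RP} holds.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:limit}
There are a stopping time $\tau^*\in(0,\infty]$ and an adapted pair $(\cO,c)$ which, almost surely and for every $T<\tau^*$, is the unique regular solution on $[0,T]$ with initial data $(\cO_0,c_0)$. On $\{\tau^*<\infty\}$,
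\begin{equation}\label{blowup}
\liminf_{t\uparrow\tau^*}\reach\Gamma_t=0 .
\end{equation}
On $[0,T]$, in every closed tube around the membrane that is thinner than the reach, we have $r,\nabla r\in\cC^{5/2}$ and $\partial_tr\in\cC^\beta$.
\end{theorem}

By uniqueness and \eqref{blowup}, neither the solution nor $\tau^*$ depends on $\beta$. The local step is proved in the appendix.

\begin{lemma}\label{lem:local}
Fix a path of the noise and $t_0\ge0$. Let $\Gamma_{t_0}$ be of class $C^{2+\beta}$, and let $v(t_0)\in W_p^{2-2/p}$ satisfy the boundary condition in \eqref{RP}. Then there is a unique regular solution on some interval $[t_0,t_0+T]$. It depends continuously on the data and on the restriction of the path to this interval.
\end{lemma}

Suppose that $\reach\Gamma_t\ge4r_0$ on some time interval, with $r_0<1$. Then $H$ and $V$ are bounded there. Let $\hat r$ be a smooth, odd, nondecreasing function of $r$, equal to $r$ for $|r|\le r_0/2$ and locally constant for $|r|\ge r_0$. For large $C_*$ and all $\delta\in(0,1]$ we obtain a barrier:
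\begin{equation}\label{barrier}
b_\delta=e^{C_*t/\delta^2}\big(1+e^{-\hat r/\delta}\big),\qquad(\partial_t-D_i\Delta)b_\delta\ge b_\delta\ \text{ in }\cO_t,\qquad\partial_\nu b_\delta=\frac{b_\delta}{2\delta}\ \text{ on }\Gamma_t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Lemma~\ref{lem:local} gives a unique maximal solution for each path. By continuous dependence, the condition $\tau^*>t$ defines an open set of paths on $[0,t]$, on which the solution up to time $t$ is a continuous function of the path. Hence $\tau^*$ is a stopping time and the solution is adapted.

Let $h$ be a local height function. Since $\nabla v\in\cC^{1/2}$, differentiating the equation for $h$ in space and using (L2) on overlapping time intervals gives $\nabla h\in\cC^{5/2}$. The normal coordinates around $\Gamma_t$ and their inverse are therefore of class $\cC^{5/2}$. As $\nabla r$ and $\partial_tr$ are the values of $-\nu$ and $V$ at the nearest point of $\Gamma_t$, the regularity of $r$ follows.

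Suppose that $\tau^*<\infty$ and that \eqref{blowup} fails. Where $|v_i|$ is large, $\Theta_i(a,\cdot)$ is the identity, so that $|G_i|\le C$ and $|g_i|\le C(1+|v_i|)$. Comparison with a large multiple of $b_\delta$, for small $\delta$, shows that $v$ is bounded on $[0,\tau^*)$.

The hypersurfaces $\Gamma_t$ converge in $C^1$ to a hypersurface of positive reach. Let $\Sigma$ be the zero set of a fine mollification of its signed distance. For $t$ near $\tau^*$, $\Gamma_t$ is a graph over $\Sigma$ with $\partial_th$, $\nabla h$ and $\nabla^2h$ bounded. Thus $\nabla h$ is bounded in $\cC^\beta$, and (L1) holds with uniform constants.

Choose $t_1$ close to $\tau^*$ and replace $Z$ by $Z-Z(t_1)$. By the flow property, this changes $v$ by a smooth map and preserves $c$ and the form of \eqref{RP}. Since $\Theta_{vv}(0,\cdot)=0$, we now have $|G_i|\le C+\delta|\nabla v_i|^2$, where $\delta\to0$ as $t_1\uparrow\tau^*$. By the Gagliardo--Nirenberg inequality $\|\nabla v\|_{L^{2p}}^2\le C\|v\|_{L^\infty}\|v\|_{W_p^2}$, the quadratic term can be absorbed in (L1). All arguments of $g_i$ and $F$ are bounded. Hence, on $[t_1,t]$ and uniformly as $t\uparrow\tau^*$,
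\[
\|v\|_{W_p^{2,1}}\le C\big(1+\|h\|_{\cC^{2+\beta}}+\|v\|_{\cC^\beta}\big),\qquad\|h\|_{\cC^{2+\beta}}\le C\big(1+\|v\|_{\cC^\beta}\big).
\]
Interpolating $\cC^\beta$ between $L^\infty$ and $W_p^{2,1}$ bounds both norms. The solution extends to $\tau^*$ and, by Lemma~\ref{lem:local}, beyond it. This is a contradiction.
\end{proof}

We now localise, and fix the integer $s_0=d+n+2$.

\begin{definition}[Admissible time]\label{def:adm}
A stopping time $\tau<\tau^*$ is admissible if there are deterministic $r_0\in(0,1)$ and $L$ such that $\tau\le L$, $\reach\Gamma_t\ge4r_0$ on $[0,\tau]$, and the following norms over $[0,\tau]$ are at most $L$:
\begin{enumerate}[(i)]
\item those of $r,\nabla r$ in $\cC^{5/2}$ and of $\partial_tr$ in $\cC^\beta$, on $\{|r|\le3r_0\}$;
\item that of $v$ in $\cC^{3/2}$;
\item that of $\mathbf Z=(Z,\nabla Z,\Xi,\Lambda)$ in $C^{\beta/2}([0,\tau];C^{s_0}(\T))$.
\end{enumerate}
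\end{definition}

The first time at which one of these bounds fails is admissible, by \eqref{blowup}. Choosing $r_0$ small and then $L$ large makes $\mathbb P(\tau<T<\tau^*)$ as small as we wish, for any given $T$.

From now on $\tau$ is admissible. Constants $C$ are deterministic and may depend on the data, $\beta$, $r_0$ and $L$, but not on $\eps$. We fix two smooth even cutoffs with values in $[0,1]$. The first, $\zeta$, is supported in $[-r_0,r_0]$, with $\zeta(0)=1$ and $\zeta(y)\le1-y^2$ there. The second, $\zeta_1$, equals $1$ on $[-r_0,r_0]$ and is supported in $(-2r_0,2r_0)$.

\begin{proposition}\label{prop:layer}
There is an adapted extension $\bar c$ of $c$ to $[0,\tau]\times\T$, with $\bar c$ and $\nabla\bar c$ continuous and bounded by $C$, such that
\begin{equation}\label{cbar}
\dd\bar c_i=\big(D_i\Delta\bar c_i+f_i(1,\bar c,\Lambda)+A_i\big)\dd t+\sigma_i(1)\eta_i(\bar c_i)\,\dd W_i,\qquad A=0\ \text{ in }\cO_t .
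\end{equation}
For each $\eps<1/2$ there is a continuous adapted process $K\ge1$ with
\begin{equation}\label{Kmom}
\mathbb E\int_0^\tau K^2\,\dd t\le C|\log\eps|^{3/2}
\end{equation}
and
\begin{equation}\label{kbound}
|\nabla^2\bar c|+|A|\le Ck(t,|r|),\qquad k(t,y)=\begin{cases}y^{\beta-1},&y<\eps^2,\\ \min\{K(t),y^{\beta-1}\},&y\ge\eps^2.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the extension.} Put $\bar v=v$ in $\cO_t$ and
\[
\bar v(t,x)=\zeta_1(2r)\big(3v(t,x-2r\nabla r)-2v(t,x-3r\nabla r)\big)\quad\text{for }r<0.
\]
Values and gradients match on $\Gamma_t$, so $\bar v\in W_p^{2,1}$. By It\^o's formula, $\bar c_i=\Theta_i(Z_i,\bar v_i)$ satisfies \eqref{cbar} with $A_i=\Theta_v(\partial_t\bar v_i-D_i\Delta\bar v_i-G_i)$, where $G_i$ is evaluated at $\bar v$. Since $G_i$ is bounded, it suffices to prove $|\nabla^2v|\le Ck(t,r)$ in $\cO_t$.

Integrating $\bar c_i$ against smooth functions of $r$ that approximate $1_{\{r>0\}}$ gives
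\[
\dd\int_{\cO_t}c_i=\Big(\int_{\cO_t}f_i+\int_{\Gamma_t}(D_i\partial_\nu c_i+Vc_i)\Big)\dd t+\int_{\cO_t}\eta_i(c_i)\,\dd Z_i .
\]
Also $\frac{\dd}{\dd t}|\cO_t|=\int_{\Gamma_t}V$. Thus, up to time $\tau$, $\mathbf Z$ is an It\^o process whose drift and diffusion coefficients are bounded, with $s_0$ derivatives in $x$.

\emph{Step 2: a one-dimensional potential.} Fix $i$ and let $\mathsf p(t,y)=(4\pi Dt)^{-1/2}e^{-y^2/4Dt}$. For $g^0\in C^{\beta/2}$ with $g^0(0)=0$, set
\[
\cS g^0(t,y)=2D\int_0^t\mathsf p(t-s,y)g^0(s)\,\dd s .
\]
This solves the heat equation on $y>0$, with $-\partial_y\cS g^0=g^0$ at $y=0$. Both $\cS g^0$ and $\partial_y\cS g^0$ belong to $\cC^\beta$. Moreover
\[
\partial_y^2\cS g^0(t,y)=2\int_0^t\partial_s\mathsf p(s,y)\big(g^0(t-s)-g^0(t)\big)\dd s+2\mathsf p(t,y)g^0(t).
\]
Since $\mathsf p\le C(s+y^2)^{-1/2}$ and $|\partial_s\mathsf p|\le C(s+y^2)^{-3/2}$, we get
\begin{equation}\label{Sdet}
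|\partial_y^2\cS g^0(t,y)|\le C\|g^0\|_{C^{\beta/2}}\,y^{\beta-1}.
\end{equation}

\emph{Step 3: freezing the boundary datum.} We have $g=\mathcal G(\mathbf Z,z)$, where $\mathcal G$ is smooth and $z=(v,H,\nu)$ is bounded in $\cC^{3/2}$. For a point $\sx=(t,x)$ of the lateral boundary put $\gamma(s;\sx)=\mathcal G(\mathbf Z(s,x),z(\sx))$. Then $g(\sx)=\gamma(t;\sx)$, and
\begin{equation}\label{mixed}
\|\gamma(0;\cdot)\|_{\cC^{3/2}}\le C,\qquad\|\gamma(s;\cdot)-\gamma(s';\cdot)\|_{\cC^{3/2}}\le C|s-s'|^{\beta/2}.
\end{equation}
Fix a boundary point $\sx_0=(t_0,x_0)$ with $0<t_0\le\tau$, and let $g^0(t)=\gamma(t;\sx_0)-\gamma(0;\sx_0)$. We claim that
\begin{equation}\label{frozen}
|\nabla^2v_i(t_0,x_0-y\nu)|\le C+C|\partial_y^2\cS g^0(t_0,y)|,\qquad0<y\le r_0 .
\end{equation}

We work on $[0,t_0]$. Let $\varrho=\max\{|x-x_0|,|t-t_0|^{1/2}\}$ and $\delta_*=\min\{\sqrt{t_0},r_0\}$, so that $t_0\le C\delta_*^2$. Let $\varphi$ be a parabolic cutoff equal to $1$ for $\varrho\le\delta_*/2$ and to $0$ for $\varrho\ge\delta_*$. Define
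\[
g^1(\sx)=\gamma(0;\sx)+\varphi(\sx)\big[\gamma(t_0;\sx)-\gamma(0;\sx)-g^0(t_0)\big],\qquad g^2=g-g^0-g^1 .
\]
The bracket vanishes at $\sx_0$ and has $\cC^{3/2}$-norm at most $C\delta_*^\beta$. Hence $\|g^1\|_{\cC^{3/2}}\le C(1+\delta_*^{\beta-1/2})\le C$. At $t=0$ we have $g^1=g$ and $g^2=0$. Where $\varphi=1$,
\[
g^2(\sx)=\gamma(t;\sx)-\gamma(t_0;\sx)-\gamma(t;\sx_0)+\gamma(t_0;\sx_0).
\]
Elsewhere $|g^2|\le Ct_0^{\beta/2}\varrho$ and $t_0\le C\varrho^2$. In both cases \eqref{mixed} gives $|g^2|\le C\varrho^{1+\beta}$.

The function $U=\zeta(r)\,\cS g^0(t,r)$ has Neumann datum $g^0$. In $(\partial_t-D\Delta)U$ the terms containing $\partial_y^2\cS g^0$ cancel, because $|\nabla r|=1$. So $(\partial_t-D\Delta)U$ is bounded in $\cC^{1/2}$, as is $G_i$. Let $v^1$ solve the Neumann problem with source $G_i-(\partial_t-D\Delta)U$, datum $g^1$ and initial value $c_{0,i}$. By (L2), $|\nabla^2v^1|\le C$.

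The remainder $v^2=v_i-U-v^1$ solves the heat equation with datum $g^2$ and initial value zero. Use a partition of unity to split $g^2=\sum_{l\ge0}g^2_l$. With $\delta_l=2^{-l}r_0$, we take $g^2_0$ supported in $\{\varrho\ge\delta_0/2\}$ and the other $g^2_l$ supported in $\{\delta_l/2\le\varrho\le2\delta_l\}$. Let $v^2_l$ be the corresponding solutions. The datum $g^2_l$ vanishes before time $t_0-C\delta_l^2$. Comparison with a time shift of $b_{\delta_l}$ therefore gives
\[
|v^2_l|\le C\delta_l\sup|g^2_l|\le C\delta_l^{2+\beta}.
\]
Comparison with $b_1$ shows that $v^2=\sum_lv^2_l$ uniformly.

Consider the backward parabolic ball around $(t_0,x_0-y\nu)$ whose radius is a small fixed multiple of $\delta_l$. If $y\le\delta_l/4$, it avoids the support of $g^2_l$. If $y>\delta_l/4$, it avoids the lateral boundary. In either case the rescaled local estimate in (L2) bounds $|\nabla^2v^2_l|$ at the centre by $C\delta_l^{\beta}$. Summing over $l$ proves \eqref{frozen}.

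\emph{Step 4: the moment bound.} Let $\mathbb H=H^{s_0}(\T\times\{|z|<C\})$, where the ball contains all values of $z$. This space embeds into the bounded continuous functions. By Step 1 and It\^o's formula,
\[
\mathcal M(t)(x,z)=\mathcal G(\mathbf Z(t\wedge\tau,x),z)-\mathcal G(\mathbf Z(0,x),z)
\]
is an It\^o process in $\mathbb H$ with bounded drift and bounded Hilbert--Schmidt diffusion coefficient. Integration by parts in time gives
\[
\mathcal Q(t,y):=\partial_y^2\cS\mathcal M(t,y)=2\int_0^t\mathsf p(t-s,y)\,\dd\mathcal M(s).
\]
For $t\le L$ and $0<y\le1$, It\^o's isometry yields $\mathbb E\|\mathcal Q\|_{\mathbb H}^2\le C\log(2/y)$ and $\mathbb E\|\partial_y\mathcal Q\|_{\mathbb H}^2\le Cy^{-2}$. Integrating $\partial_y\|\mathcal Q\|_{\mathbb H}^2$ and using the Cauchy--Schwarz inequality, we find
\[
\mathbb E\sup_{\eps^2\le y\le1}\|\mathcal Q(t,y)\|_{\mathbb H}^2\le C+C\int_{\eps^2}^1\sqrt{\log(2/y)}\,\frac{\dd y}{y}\le C|\log\eps|^{3/2}.
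\]
Set $K(t)=1+\sum_i\sup_{\eps^2\le y\le1}\|\mathcal Q_i(t,y)\|_{\mathbb H}$, so that \eqref{Kmom} holds. Since $g^0=\mathcal M(\cdot)(x_0,z(\sx_0))$, estimates \eqref{Sdet} and \eqref{frozen} give $|\nabla^2v|\le Ck(t,r)$ for $r\le r_0$. For $r>r_0$ the interior estimate gives $|\nabla^2v|\le C$.
\end{proof}

\section{Convergence of the coupled system}\label{sec:conv}

We write $\chi=1_{\cO_t}$, and
\[
m=\phi^\eps(1-\phi^\eps),\qquad e=\frac\eps2|\nabla\phi^\eps|^2+\frac{m^2}{2\eps}.
\]
The main result of the article is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\theta\in\{0,1\}$, and let Assumptions \ref{A1}--\ref{A4} hold. Let $(\phi^\eps,c^\eps)$ solve \eqref{PF} as in Lemma~\ref{lem:exist}, and let $(\cO,c)$ and $\tau^*$ be as in Theorem~\ref{thm:limit}. Fix $T,\delta>0$. Then, on $\{T<\tau^*\}$ and outside an event whose probability tends to zero as $\eps\to0$,
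\begin{equation}\label{main1}
\sup_{t\le T}\Big(\|\phi^\eps-\chi\|_1+\|\phi^\eps c^\eps-\chi c\|_1+\Big|6\int e-\mathcal H^{d-1}(\Gamma_t)\Big|\Big)\le\eps^{1/2-\delta}.
\end{equation}
If $\theta=0$, then in the same sense
\begin{equation}\label{main2}
\sup_{t\le T}\int_{\cO_t}\phi^\eps|c^\eps-c|^2+\int_0^T\!\!\int_{\cO_t\cap\{\phi^\eps\ge1/2\}}|\nabla c^\eps-\nabla c|^2\le\eps^{1-\delta}.
\end{equation}
\end{theorem}

In the rest of this section $\eps$ is small and $t\le\tau$. We write $(\phi,c)$ for $(\phi^\eps,c^\eps)$, and represent the limit by its extension $\bar c$. We put $u=F(c,\Lambda^\eps)$ and $\psi=3\phi^2-2\phi^3$, so that $\nabla\psi=6m\nabla\phi$.

We begin with the weight. Define
\[
\cL=\eps^2(\partial_t-\Delta)+1,\qquad\cP_t=e^{-t/\eps^2}e^{t\Delta},\qquad\cR g(t)=\eps^{-2}\int_0^t\cP_{t-s}g(s)\,\dd s .
\]
The solution of $\cL y=g$ is $y=\cP_ty(0)+\cR g$. The operator $\cR$ preserves positivity and is a contraction on $L^\infty_tL^q_x$ and on $L^1_tL^1_x$. The operator $\eps\nabla\cR$ is bounded on these spaces uniformly in $\eps$. By \eqref{cubic} and $(1-2\phi)^2=1-4m$,
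\begin{equation}\label{res}
\cL\phi=\psi+\eps^2u|\nabla\phi|,\qquad\cL m=\eps\mu+\eps^2(1-2\phi)u|\nabla\phi|,\qquad\mu:=\frac{4m^2}\eps+2\eps|\nabla\phi|^2 .
\end{equation}
Note that $4e\le\mu\le8e$. We set
\[
\rho=\cP_t\phi_0+\cR\psi,\qquad\psi_\rho=3\rho^2-2\rho^3,\qquad\ell=\log\frac\phi\rho,\qquad I=\int\rho|\nabla\ell|^2 .
\]
The weight $\rho$ is an adapted classical solution of $\cL\rho=\psi$, with $0<\rho<1$. We have $\psi_\rho\le3\rho$ and $|\rho-\psi_\rho|\le\rho(1-\rho)$.

\begin{lemma}\label{lem:weight}
Almost surely, the following bounds hold:
\begin{gather}
\int e+\|\nabla\phi\|_1\le C,\qquad\|\phi-\rho\|_q+\eps\|\nabla(\phi-\rho)\|_q\le C\eps^{1+1/q}\quad(q=1,2,\infty),\label{w1}\\
\|m\|_1+\|\rho(1-\rho)\|_1+\|\rho-\psi\|_1+\|\psi_\rho-\psi\|_{W^{1,1}}\le C\eps,\label{w2}\\
\int\frac{|\nabla\rho|^2}\rho\le\frac C\eps,\qquad\int_0^\tau\|\partial_t\rho\|_1\,\dd t\le C,\qquad\int_0^\tau I\,\dd t\le C\eps .\label{w3}
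\end{gather}
\end{lemma}

\begin{proof}
The initial datum satisfies $\eps|\nabla\phi_0|+\eps^2|\Delta\phi_0|\le Cm(0)$ and $\|m(0)\|_1\le C\eps$. Since $u$ is bounded,
\[
\frac{\dd}{\dd t}\int e=-\eps\int\big(\partial_t\phi-u|\nabla\phi|\big)\partial_t\phi\le-\frac\eps2\int(\partial_t\phi)^2+C\int e .
\]
This bounds $\int e$ and $\eps\int_0^\tau\|\partial_t\phi\|_2^2$. By the Cauchy--Schwarz inequality, it also bounds $\|\nabla\psi\|_1$ and $\int_0^\tau\|\partial_t\psi\|_1$.

By \eqref{res}, $\phi-\rho=\eps^2\cR(u|\nabla\phi|)$. Therefore
\[
\|\phi-\rho\|_q+\eps\|\nabla(\phi-\rho)\|_q\le C\eps^2\sup_t\|\nabla\phi\|_q .
\]
From $\nabla\rho=\cP_t\nabla\phi_0+\cR\nabla\psi$ we get $\|\nabla\rho\|_1\le C$. From $0\le\psi\le1$ we get $\|\nabla\rho\|_\infty\le C/\eps$. Absorbing $\nabla(\phi-\rho)$, we find the same bounds for $\nabla\phi$. Hence $\|\nabla\phi\|_q\le C\eps^{-1+1/q}$, and \eqref{w1} follows.

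The second equation in \eqref{res} now gives $\|m\|_1\le C\eps$. The other bounds in \eqref{w2} follow from $|\phi-\psi|\le m$ and
\[
|\nabla(\psi_\rho-\psi)|\le C|\nabla(\phi-\rho)|+C|\phi-\rho||\nabla\phi| .
\]

The Fisher information $y\mapsto\int|\nabla y|^2/y$ is convex, homogeneous of degree one, and nonincreasing under the heat flow. It is at most $C/\eps$ for $y=\phi_0$. The same holds for $y=\psi$, because $|\nabla\psi|^2/\psi\le36|\nabla\phi|^2$. This proves the first bound in \eqref{w3}. The second follows from
\begin{equation}\label{rhot}
\partial_t\rho=\cP_t\partial_t\rho(0)+\cR\partial_t\psi,\qquad\|\partial_t\rho(0)\|_1\le\|\Delta\phi_0\|_1+\eps^{-2}\|m(0)\|_1\le C/\eps .
\end{equation}

For the third, let $\Upsilon=\rho\log(\rho/\phi)-\rho+\phi$. This function is nonnegative, vanishes at $t=0$, and is homogeneous of degree one in $(\rho,\phi)$. The chain rule gives
\[
\cL\Upsilon=\psi\Big(\log\frac\rho\phi+1-\frac\rho\phi\Big)+\eps^2\Big(1-\frac\rho\phi\Big)u|\nabla\phi|-\eps^2\rho|\nabla\ell|^2 .
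\]
The first term is nonpositive, and the space-time integral of $\cL\Upsilon$ is nonnegative. Hence
\[
\int_0^\tau I\le C\int_0^\tau\!\!\int\Big|1-\frac\rho\phi\Big||\nabla\phi| .
\]
The set $\{\phi\ge1/2\}$ contributes at most $2\|\phi-\rho\|_2\|\nabla\phi\|_2\le C\eps$ to the inner integral. On $\{\phi<1/2\}$ we use
\[
(1-\rho/\phi)\nabla\phi=\nabla(\phi-\rho)-\rho\nabla\ell,\qquad\int_{\{\phi<1/2\}}\rho\le2\|m\|_1+\|\phi-\rho\|_1\le C\eps .
\]
This set contributes at most $C\eps+C\sqrt{\eps I}$. Young's inequality completes the proof.
\end{proof}

The next lemma replaces $m/\eps$ by the density $\mu$, which has thinner tails.

\begin{lemma}\label{lem:tails}
Let $\omega=\eps(1+\|\partial_t\rho\|_1)$, so that $\int_0^\tau\omega\le C\eps$. For every $G\in H^1\cap L^\infty$,
\[
\Big|\int\Big(\frac m\eps-\mu\Big)G\Big|+\Big|\int\Big(\frac{2\phi m}\eps-\mu\Big)G\Big|\le C\omega\|G\|_\infty+C\Big(\eps\int\rho|\nabla G|^2\Big)^{1/2}.
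\]
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to an error bounded by the right-hand side. By \eqref{cubic} and $\cL\rho=\psi$,
\[
\frac{m(1-2\phi)}\eps=\eps\Delta\rho-\eps\partial_t\rho+\frac{\phi-\rho}\eps .
\]
The last two terms have $L^1$-norm at most $C\omega$, and $\eps\int|\nabla\rho||\nabla G|\approx0$ by \eqref{w3}. Testing with $G$ thus gives $\int m(1-2\phi)G/\eps\approx0$. Testing with $(1-2\phi)G$ gives
\[
\int\frac{m-4m^2}\eps G\approx2\eps\int\nabla\rho\cdot\nabla\phi\,G\approx2\eps\int|\nabla\phi|^2G,
\]
where the last step uses \eqref{w1} with $q=2$. Both claims follow, since $2\phi m=m-m(1-2\phi)$.
\end{proof}

We now introduce the error functionals. Following \cite{FLS}, let
\[
\xi=\zeta(r)\nabla r,\qquad B=-\zeta_1(r)\,\partial_tr\,\nabla r,\qquad P=\eps\nabla\phi-m\xi,\qquad R=\partial_t\phi+B\cdot\nabla\phi,
\]
\[
\fe=e-m\,\xi\cdot\nabla\phi,\qquad E=\int\fe,\qquad E_b=\int(\chi-\psi)\hat r=\int|\chi-\psi||\hat r|,\qquad\cD=\eps\int R^2 .
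\]
The field $B$ is bounded in $\cC^\beta$, and $\nabla B$ and $\nabla^2\xi$ are bounded. Also $|r|\le C|\hat r|$. For $|r|\le r_0$ we have $\partial_tr+B\cdot\nabla r=0$. Taking the gradient and summing over repeated indices, we obtain on all of $\T$
\begin{equation}\label{transport}
(\partial_t+B\cdot\nabla)\hat r=0,\qquad(\partial_t+B\cdot\nabla)\xi_l=-\xi_k\partial_lB_k,\qquad\xi_k\xi_l\partial_lB_k=0 .
\end{equation}
Completing squares, and using $m|\xi\cdot\nabla\phi|\le|\xi|e$, gives
\begin{equation}\label{coerc}
\frac{|P|^2}\eps+\frac{(\eps|\nabla\phi|-m)^2}\eps+r^2e\le C\fe .
\end{equation}
In particular
\begin{equation}\label{tilt}
|\nabla\psi-\mu\xi|=\Big|\frac{6m}\eps P+\frac2\eps\big(m^2-\eps^2|\nabla\phi|^2\big)\xi\Big|\le C\sqrt{e\,\fe}.
\end{equation}

When $\theta=1$ we have no uniform bound on $c$. We therefore measure the concentration error with $\Phi(w)=\sqrt{1+w^2}-1$, which grows linearly. Put
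\[
\tilde c=e^{\theta\ell}c,\qquad w=\tilde c-\bar c,\qquad\hat w_i=\Phi'(w_i),
\]
\[
X=\sum_i\int\rho\,\Phi(w_i),\qquad Y=\sum_i\int\rho\,\Phi''(w_i)|\nabla w_i|^2,\qquad N=\int e|\hat w|^2 .
\]
Thus $\tilde c=c$ if $\theta=0$, and $\rho\tilde c=\phi c$ if $\theta=1$. We have $|\hat w_i|\le1$, $\int\rho|\hat w|^2\le2X$ and $\int\rho|\nabla\hat w|^2\le Y$. If $\theta=0$, then $w$ is bounded and $\Phi''(w_i)\ge1/C$.

At $t=0$ we have $\fe\le Cr^2m^2/\eps$, $|\chi-\psi|\le Cm$ and $m\le e^{-|r|/C\eps}$. Moreover $w=0$ in $\cO_0$. Hence
\begin{equation}\label{init}
E(0)+E_b(0)+X(0)\le C\eps .
\end{equation}

\begin{lemma}\label{lem:control}
Let $\kappa=\min\{1,|\phi-\rho|/\phi\}$. Then
\begin{gather}
N\le C\big(E+X+\sqrt{XY}+\eps\big),\label{trace}\\
\|\phi-\chi\|_1+\|\phi c-\chi\bar c\|_1\le C\big(\sqrt{E_b}+\sqrt X+X+\eps\big),\label{L1}\\
\min\{1,|\Lambda^\eps-\Lambda|\}^2\le C(E_b+X+\eps),\label{Lam}\\
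\min\{1,|c-\bar c|\}\le C(|\hat w|+\kappa),\qquad\int(\phi+\rho)\kappa\le C\eps^2 .\label{kappa}
\end{gather}
\end{lemma}

\begin{proof}
We have $e=\fe+\frac16\xi\cdot\nabla\psi$. By \eqref{w2}, replacing $\psi$ by $\psi_\rho$ in $N$ costs $C\eps$. An integration by parts then gives
\[
N\le C(E+\eps)+C\int\psi_\rho\big(|\hat w|^2+|\hat w||\nabla\hat w|\big),
\]
which implies \eqref{trace}.

For every $a>0$ we have $\|\chi-\psi\|_1\le Ca+CE_b/a$, so $\|\chi-\psi\|_1\le C\sqrt{E_b}$. Next, $\|\phi c-\rho\tilde c\|_1\le C\eps^2$ for both values of $\theta$. Also $\rho\tilde c-\chi\bar c=\rho w+(\rho-\chi)\bar c$, and $|w_i|\le C(\Phi(w_i)^{1/2}+\Phi(w_i))$. This proves \eqref{L1}, and \eqref{Lam} follows from it.

If $|w|\le1$, then $|c-\tilde c|\le C|\rho/\phi-1|$. This gives the first bound in \eqref{kappa}. The second follows from $(\phi+\rho)\kappa\le3|\phi-\rho|$.
\end{proof}

The estimate for the interface is that of \cite{FLS}, with a forcing term added.

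\begin{proposition}\label{prop:interface}
For $t\le\tau$,
\[
(E+E_b)(t)+\frac14\int_0^t\cD\le C\eps+C\int_0^t(E+E_b+X+N).
\]
\end{proposition}

\begin{proof}
Let $\mathsf m=\eps\Delta\phi-m(1-2\phi)/\eps$. By \eqref{PF}, $\mathsf m-m\nabla\cdot\xi=\eps R-S$, where
\[
S=\eps B\cdot\nabla\phi+\eps u|\nabla\phi|+m\nabla\cdot\xi .
\]
Differentiating $E$ and inserting $\partial_t\phi=R-B\cdot\nabla\phi$ gives
\[
E'=-\cD+\int SR+\int\mathsf m\,B\cdot\nabla\phi-\int m\,(\nabla\cdot\xi)\,B\cdot\nabla\phi-\int m\,\partial_t\xi\cdot\nabla\phi .
\]
Since $\mathsf m\nabla\phi=\nabla\cdot(\eps\nabla\phi\otimes\nabla\phi)-\nabla e$, the third term equals
\[
\int e\,\nabla\cdot B-\eps\,\partial_k\phi\,\partial_l\phi\,\partial_lB_k .
\]
The field $\partial_l(B_k\xi_l-\xi_kB_l)$ is divergence free, hence orthogonal to the gradient $m\nabla\phi$. So the fourth term, with its sign, equals
\[
\int m\,\partial_k\phi\,\big(\xi_l\partial_lB_k-\xi_k\nabla\cdot B-B_l\partial_l\xi_k\big).
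\]
Adding up and using \eqref{transport}, we find
\[
E'=-\cD+\int SR+\int\fe\,\nabla\cdot B-\frac1\eps\int P_kP_l\partial_lB_k\le-\frac12\cD+\frac1{2\eps}\int S^2+CE .
\]

With $\bar u=F(\bar c,\Lambda)$, write
\[
S=B\cdot P+m\,(B\cdot\xi+\nabla\cdot\xi+\bar u)+\bar u\,(\eps|\nabla\phi|-m)+(u-\bar u)\,\eps|\nabla\phi| .
\]
The first bracket is Lipschitz in $x$ and equals $-V-H+F=0$ on $\Gamma_t$. By \eqref{coerc}, $S^2/\eps\le C\fe+Ce|u-\bar u|^2$. Since $e\le C(\fe+\phi/\eps)$, estimate \eqref{kappa} gives $\int e\kappa^2\le C(E+\eps)$. Lemma~\ref{lem:control} therefore yields
\[
\int e|u-\bar u|^2\le C(N+E+E_b+X+\eps).
\]

Finally, $\hat r$ vanishes on $\Gamma_t$ and is transported by $B$. Thus
\[
E_b'=\int(\chi-\psi)\hat r\,\nabla\cdot B-6\int mR\hat r\le CE_b+\frac14\cD+CE .
\]
Adding the two inequalities and using \eqref{init} proves the claim.
\end{proof}

The dissipation $\cD$ also controls the motion of the weight, including its tails.

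\begin{lemma}\label{lem:move}
If $|G|\le C$ on $[0,\tau]\times\T$, then for $t\le\tau$
\[
\int_0^t\!\!\int|\partial_t\rho+B\cdot\nabla\rho|\,|G|\le C\eps^\beta+\int_0^t\Big(\cD+C\int\frac m\eps G^2\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{rhot} and $\partial_t\psi+B\cdot\nabla\psi=6mR$,
\[
\partial_t\rho+B\cdot\nabla\rho=\cR(6mR)+\big[\cP_t\partial_t\rho(0)+B\cdot\cP_t\nabla\phi_0\big]+\big[B\cdot\cR\nabla\psi-\cR(B\cdot\nabla\psi)\big].
\]
The first bracket has space-time $L^1$-norm at most $C\eps$. The kernel of $\cR$ integrates $(|x|+\sqrt t)^\beta$ to at most $C\eps^\beta$. Since $B\in\cC^\beta$ and $\|\nabla\psi\|_1\le C$, the second bracket has norm at most $C\eps^\beta$.

Young's inequality under the kernel gives the pointwise bound
\[
|G|\,|\cR(6mR)|\le\cR(\eps R^2)+CG^2\cR\mu .
\]
The space-time integral of $\cR(\eps R^2)$ is at most $\int_0^t\cD$. By \eqref{res}, $\cR\mu\le m/\eps+C\eps\,\cR|\nabla\phi|$, and the last term has $L^1$-norm at most $C\eps$.
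\end{proof}

\begin{proposition}\label{prop:conc}
Let $D_*=\frac12\min_iD_i$. There is a continuous local martingale $M$ with $M_0=0$ such that, for $t\le\tau$,
\[
X(t)+D_*\int_0^tY\le C\eps^\beta+C\int_0^t\big(\cD+E+E_b+X+N+K\sqrt{NE}+K\eps\big)+M_t .
\]
\end{proposition}

\begin{proof}
We treat one component and omit its index. Let $\rho_\theta=e^{\theta\ell}\rho$, so that $\rho_0=\rho$ and $\rho_1=\phi$. The second equation of \eqref{PF} becomes
\[
\rho\,\dd\tilde c=\Big(D\nabla\cdot(\rho\nabla\tilde c)+\mathsf E-\theta\tilde c\,\partial_t\rho+\rho_\theta f(\phi,c,\Lambda^\eps)+\frac2\eps\rho_\theta m\,j(c,\Xi)\Big)\dd t+\rho_\theta\sigma(\phi)\eta(c)\,\dd W .
\]
Here $\mathsf E=D\rho\nabla\ell\cdot\nabla\tilde c$ if $\theta=0$, and $\mathsf E=-D\nabla\cdot(\rho\tilde c\nabla\ell)$ if $\theta=1$.

Pathwise, $w$ lies in $L^2_tH^1_x$ and has drift in $L^2_tH_x^{-1}$. The weight is adapted, positive and $C^1$. Hence It\^o's formula \cite{Kr} and the product rule apply to $\int\rho\,\Phi(w)$. Put
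\[
Q=\Phi(w)-\theta w\hat w,\qquad J=D\nabla\bar c+\theta\bar cB .
\]
Using \eqref{cbar}, we obtain
\[
\dd\int\rho\,\Phi(w)=\Big(-D\int\rho\,\Phi''(w)|\nabla w|^2+T_1+\dots+T_6\Big)\dd t+\dd M,
\]
where
\begin{align*}
T_1&=\langle\mathsf E,\hat w\rangle,\\
T_2&=\int(\partial_t\rho+B\cdot\nabla\rho)(Q-\theta\bar c\hat w)+\int\rho\,\nabla\cdot(BQ),\\
T_3&=\int\hat w\,J\cdot\nabla\rho+\frac2\eps\int\rho_\theta m\,j(c,\Xi)\,\hat w,\\
T_4&=-\int\rho A\hat w,\\
T_5&=\int\hat w\,\big(\rho_\theta f(\phi,c,\Lambda^\eps)-\rho f(1,\bar c,\Lambda)\big),\\
T_6&=\frac12\int\rho\,q\,\Phi''(w)\big(e^{\theta\ell}\sigma(\phi)\eta(c)-\sigma(1)\eta(\bar c)\big)^2 .
\end{align*}
We will use two consequences of \eqref{kbound}, \eqref{w2} and $\beta>1/2$:
\begin{equation}\label{kuse}
\int\rho(1-\rho)\,k(t,|r|)\le CK\eps,\qquad\int_0^yk(t,y')\,\dd y'\le C\min\{y^\beta,Ky+\eps\}.
\end{equation}

\emph{(1) The change of weight.} If $\theta=0$, we use $\nabla\tilde c=\nabla w+\nabla\bar c$ and $\Phi''\ge1/C$. If $\theta=1$, then $T_1=D\int\rho\,\tilde c\,\Phi''\nabla\ell\cdot\nabla w$, and we use $\Phi''\tilde c^{\,2}\le C$. In both cases
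\[
|T_1|\le C\sqrt I\,\big(\sqrt X+\sqrt Y\big).
\]

\emph{(2) The motion of the weight.} For $\theta=1$ we have $Q=(1+w^2)^{-1/2}-1$, and for $\theta=0$ the function $w$ is bounded. In both cases $|Q|\le C\hat w^2$ and $|\nabla Q|\le C|\hat w|\sqrt{\Phi''}\,|\nabla w|$. The second integral in $T_2$ is thus at most $C(X+\sqrt{XY})$. Lemma~\ref{lem:tails} with $G=|\hat w|^2$ gives
\begin{equation}\label{mtrace}
\int\frac m\eps|\hat w|^2\le C\big(N+\omega+\sqrt{\eps Y}\big).
\end{equation}
Since $|Q-\theta\bar c\hat w|\le C|\hat w|$, Lemma~\ref{lem:move} yields
\[
\int_0^t|T_2|\le C\eps^\beta+C\int_0^t\big(\cD+N+X+\sqrt{XY}+\sqrt{\eps Y}\big).
\]

\emph{(3) The boundary condition.} In the first integral of $T_3$, write $\rho=\psi+(\psi_\rho-\psi)+(\rho-\psi_\rho)$. The second summand contributes at most $C\eps$, by \eqref{w2}. For the third we integrate by parts. As $|\nabla J|\le Ck$, it contributes at most
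\[
C\int\rho(1-\rho)\big(|\nabla\hat w|+k\big)\le C\sqrt{\eps Y}+CK\eps .
\]
By \eqref{tilt}, the first summand contributes $\int\mu\hat w\,J\cdot\xi$, up to an error $C\sqrt{NE}$.

In the second integral of $T_3$, replace $\rho_\theta$ by $\phi$ and $c$ by $\bar c$. By \eqref{w1} and \eqref{kappa}, this costs $C\eps$ plus a multiple of the left-hand side of \eqref{mtrace}. Then apply Lemma~\ref{lem:tails} with $G=\hat w\,j(\bar c,\Xi)$. Altogether
\[
\Big|T_3-\int\mu\hat w\,\big(J\cdot\xi+j(\bar c,\Xi)\big)\Big|\le C\big(N+\sqrt{NE}+\omega+K\eps+\sqrt{\eps(X+Y)}\big).
\]
On $\Gamma_t$ we have $J\cdot\xi+j=-D\partial_\nu\bar c-\theta V\bar c+j=0$. The gradient of this function is bounded by $Ck$. Integrating along normals and using \eqref{kuse} gives $|J\cdot\xi+j|\le C(K|r|+\eps)$. By \eqref{coerc}, the remaining integral is at most $CK\sqrt{NE}+C\eps$.

\emph{(4) The exterior of the cell.} By \eqref{kbound} and \eqref{kuse},
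\[
|T_4|\le C\int_{\{r<0\}}\psi_\rho\,k\,|\hat w|+CK\eps .
\]
The vector field $\mathbf a=-1_{\{r<0\}}\,\xi\int_0^{|r|}k(t,y)\,\dd y$ lies in $H^1$ and satisfies
\[
k\,1_{\{r<0\}}\le\nabla\cdot\mathbf a+C|r|^\beta1_{\{r<0\}} .
\]
After an integration by parts, the integral is bounded by
\[
\int|\mathbf a||\nabla\psi_\rho||\hat w|+C\int_{\{r<0\}}|r|^\beta\rho\,\big(|\nabla\hat w|+|\hat w|\big).
\]
In the first term we replace $\psi_\rho$ by $\psi$ and use $|\nabla\psi|\le6e$, \eqref{kuse} and \eqref{coerc}. In the second we use $|r|^{2\beta}\le C|r|$ and $\int_{\{r<0\}}|r|\rho\le C(E_b+\eps)$. This gives
\[
|T_4|\le CK\sqrt{NE}+CK\eps+C\sqrt{E_b+\eps}\,\big(\sqrt X+\sqrt Y\big).
\]

\emph{(5) Reaction and It\^o correction.} We have $\int\rho(1-\phi)\le C\eps$. Lemma~\ref{lem:control} then gives $|T_5|\le C(X+E_b+\eps)$.

The integrand of $T_6$ is at most $C\rho$. For $\theta=1$ this holds because $\eta(0)=0$ implies $e^\ell|\eta(c)|\le C|\tilde c|$. On $\{\kappa\le1/2\}$ we have $|e^\ell-1|\le2\kappa$. The integrand is therefore bounded everywhere by $C\rho\,(|\hat w|+\kappa+1-\phi)^2$, and $T_6\le C(X+\eps)$.

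We now sum over the components and absorb the terms containing $\sqrt Y$ by Young's inequality. Since $\int_0^\tau(I+\omega)\le C\eps$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the remark after Definition~\ref{def:adm}, it suffices to prove the bounds on $[0,\tau]$ for an admissible $\tau$. Let
\[
\lambda=|\log\eps|^{3/8},\qquad\mathcal E=\lambda(E+E_b)+X+\eps .
\]
Multiply the inequality of Proposition~\ref{prop:interface} by $\lambda$ and add it to that of Proposition~\ref{prop:conc}. For small $\eps$, the term $C\cD$ is absorbed by $\lambda\cD/4$. Young's inequality and \eqref{trace} give
\[
K\sqrt{NE}\le\lambda N+\frac{K^2}{\lambda^2}\,\lambda E,\qquad C\lambda N\le\frac{D_*}2Y+C\lambda^2\mathcal E,\qquad K\le\lambda^2+\frac{K^2}{\lambda^2}.
\]
With $\mathsf A_t=C\int_0^t(\lambda^2+K^2/\lambda^2)\,\dd s$, we obtain for $t\le\tau$
\[
\mathcal E(t)+\frac{D_*}2\int_0^tY\le\mathsf U_t:=C\lambda\eps^\beta+\int_0^t\mathcal E\,\dd\mathsf A+M_t .
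\]
Since $\mathsf U\ge\mathcal E>0$, the process $e^{-\mathsf A}\mathsf U$, stopped at $\tau$, is a nonnegative local supermartingale. For $\delta'>0$, the maximal inequality gives
\[
\mathbb P\Big(\sup_{t\le\tau}e^{-\mathsf A_t}\mathsf U_t>\eps^{\beta-\delta'}\Big)\le C\lambda\eps^{\delta'}.
\]
By \eqref{Kmom}, $\mathbb E\mathsf A_\tau\le C|\log\eps|^{3/4}$. Markov's inequality gives
\[
\mathbb P\big(e^{\mathsf A_\tau}>\eps^{-\delta'}\big)\le\frac{C}{\delta'}\,|\log\eps|^{-1/4}.
\]
Hence, with probability tending to one,
\[
\sup_{t\le\tau}(E+E_b+X)+\int_0^\tau Y\le C\eps^{\beta-2\delta'} .
\]
We choose $\beta$ and $\delta'$ at the outset so that $\beta-2\delta'>1-\delta$.

The first two terms of \eqref{main1} are now controlled by \eqref{L1}. For the third, the divergence theorem gives
\[
6\int e-\mathcal H^{d-1}(\Gamma_t)=6E+\int(\chi-\psi)\,\nabla\cdot\xi .
\]
If $\theta=0$, then $w$ is bounded and equals the concentration error in $\cO_t$. Since $\|\phi-\rho\|_\infty\le C\eps$, the bounds on $X$ and $Y$ give \eqref{main2}.
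\end{proof}

\section{Applications}\label{sec:appl}

\begin{example}
Consider the model of \emph{Dictyostelium discoideum} from \cite{ASB}, in the form given in \cite[Section 5]{SS}. Here $n=1$, $\theta=0$ and $\mathcal K=[0,1]$. The force $F$ is affine in $c$ and in the volume. The reaction is $f=-k_1c(c-1)(c-\delta(\Lambda))-k_2c$, with $k_1,k_2>0$ and an affine threshold $\delta(\Lambda)$. Cutting off $F$ and $f$ outside the range of $(c,\Lambda)$ does not change the model. We take $\eta$ supported in $[0,1]$.

The model has its noise at the membrane, and Theorem~\ref{thm:main} describes what becomes of it. For the Wiener noise $\eta(c)\phi(1-\phi)\,\dd W$ used in \cite{SS}, we have $\sigma(1)=0$ and the limit is deterministic. The Ornstein--Uhlenbeck noise of \cite{ASB}, truncated by $\eta$ and given the amplitude $2/\eps$, corresponds to $j=\eta(c)\Xi$. It survives as the random membrane flux $D\partial_\nu c=\eta(c)\Xi$.
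\end{example}

\begin{example}
The activator--inhibitor model of Cao, Ghabache and Rappel \cite{CGR} is conservative and has noise in the interior of the cell. It takes the form \eqref{PF} with $\theta=1$, $\sigma_i=1$ and $j=0$, once the noise is coloured in space and multiplied by cutoffs $\eta_i$ with $\eta_i(0)=0$, and the nonlinearities are cut off outside the physical range. Theorem~\ref{thm:main} applies without the slow-membrane approximation. The limit is a stochastic reaction-diffusion system in the moving cell, with $D_i\partial_\nu c_i+Vc_i=0$.

Without noise and reactions, and with $F(c)=c$ on the range of the limit solution, we obtain a convergent phase-field approximation of the osmosis model of \cite{LP}.
\end{example}

\begin{example}
The error made by the slow-membrane approximation does not vanish as $\eps\to0$. Let $n=1$ and $F=f=j=\eta=0$. Let $\cO_0$ be a small ball, and let $c_0\ge0$ be nonzero and compactly supported in it. These data are admissible for both values of $\theta$, and the ball shrinks by mean curvature. By \eqref{SI},
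\[
\frac{\dd}{\dd t}\int_{\cO_t}c=(1-\theta)\int_{\Gamma_t}Vc .
\]
For $\theta=0$ the right-hand side is negative for $t>0$, by the strong maximum principle and Hopf's lemma. By Theorem~\ref{thm:main}, the slow-membrane model loses a fraction of its contents that stays positive as $\eps\to0$, while the conservative model loses none.
\end{example}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
Here constants may depend on $\eps$ and on a time horizon $T$. By stopping, we may assume that $\Xi$ is bounded. If $\theta=0$, we first replace $c$ by its projection onto $\mathcal K$ in $F$, $f$ and $j$. We take $y=\phi^\theta c\in C([0,T];C^{1-\theta}(\T))$ as the unknown.

Given $y$, the first equation of \eqref{PF} is semilinear with bounded $F$. The maximum principle bounds $\phi$ and $1-\phi$ from below by a positive deterministic constant. Duhamel's formula bounds $\|\phi\|_{C^1}$ by a deterministic constant. So there is a unique global solution $\phi[y]$, and it lies in $W_q^{2,1}$ for all $q<\infty$. By the same formula, the non-anticipating map $y\mapsto\phi[y]\in C([0,T];C^1)$ is Lipschitz on bounded sets.

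The second equation reads
\[
\dd y_i=(D_i\Delta y_i+\mathcal A_i[y])\,\dd t+\mathcal B_i[y]\,\dd W_i .
\]
Up to bounded Lipschitz terms, $\mathcal A_i$ equals $D_i\nabla\log\phi\cdot\nabla y_i$ if $\theta=0$, and $-D_i\nabla\cdot(y_i\nabla\log\phi)$ if $\theta=1$. Thus $\mathcal A$ loses one derivative and $\mathcal B$ loses none. Both are Lipschitz on bounded sets and have linear growth.

The heat semigroup regains one derivative at the integrable cost $t^{-1/2}$. For large $q$, the stochastic convolution maps $L^q(\Omega\times[0,T];W^{1-\theta,q})$ boundedly into $L^q(\Omega;C([0,T];C^{1-\theta}))$, by factorisation \cite{Br}. Picard iteration with stopping and Gronwall's lemma therefore give a global mild solution. Since $\mathcal A[y]\in L^2_tH_x^{-1}$, it is a variational solution in $L^2_tH^1_x$.

If $\theta=0$, apply It\^o's formula to $\|(c_i-b_i)_+\|_2^2$ and $\|(a_i-c_i)_+\|_2^2$, as in \cite{SS}. By Assumption~\ref{A4}, the noise does not contribute and the reaction terms are nonpositive. The drift $\nabla\log\phi$ is bounded. Gronwall's lemma gives $c\in\mathcal K$, so the projection can be removed.
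\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
We use the Hanzawa transformation, see \cite{PS}, and shift time so that $t_0=0$. Write the initial boundary as a small normal graph $h_0\in C^{2+\beta}$ over a smooth hypersurface $\Sigma=\partial O$. Let $\pi$ be the projection onto $\Sigma$, and let $\varphi$ be a cutoff in the distance to $\Sigma$. For $h$ near $h_0$, the map
\[
X_h(x)=x+\varphi(x)\,h(t,\pi x)\,\nu_\Sigma(\pi x)
\]
is a diffeomorphism from $O$ onto $\cO_t$. Writing $v$ for $v\circ X_h$, system \eqref{RP} becomes
\begin{align*}
\partial_th-a^{kl}[h]\nabla_{kl}h&=\mathcal N_0(h,v)&&\text{on }\Sigma,\\
\partial_tv_i-D_ib^{kl}[h]\partial_{kl}v_i&=\mathcal N_{1,i}(h,v)&&\text{in }O,\\
\mathbf n[h]\cdot\nabla v_i&=\mathcal N_{2,i}(h,v)&&\text{on }\Sigma .
\end{align*}
The coefficients $a,b,\mathbf n$ are smooth functions of the position, $h$ and $\nabla h$. The matrices $a,b$ are elliptic and $\mathbf n$ is transversal. The right-hand sides are smooth functions of the position, of $\Lambda$, and of the noise and its spatial derivatives at $X_h$. Their remaining arguments are
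\[
\mathcal N_0:\ h,\nabla h,v;\qquad\mathcal N_1:\ h,\nabla h,\nabla^2h,\partial_th,v,\nabla v;\qquad\mathcal N_2:\ h,\nabla h,\nabla^2h,v .
\]
Moreover, $\Lambda$ is the integral over $O$ of a smooth function of the position, $h$, $\nabla h$, $v$ and the noise. The noise path lies in $C^{\beta/2}([0,1];C^s)$ for every $s$.

Let $\mathbb X_T$ be the set of pairs $(h,v)\in\cC^{2+\beta}\times W_p^{2,1}$ on $[0,T]$ with the given initial values. Freeze $a,b,\mathbf n$ at $h_0$ and move the differences to the right-hand sides. By (L1), (L2) and the compatibility of the data, solving the resulting linear system defines a map $\mathcal T$ into $\mathbb X_T$.

Let $(h',v')$ be the difference of two elements of a bounded subset of $\mathbb X_T$. It vanishes at $t=0$. So, for some $a_0>0$,
\begin{equation}\label{small}
\|h'\|_{\cC^\beta}+\|\nabla h'\|_{\cC^\beta}+\|v'\|_{\cC^\beta}+\|\nabla v'\|_{L^\infty}\le CT^{a_0}\|(h',v')\|_{\mathbb X_T}.
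\end{equation}
Boundary data that vanish at $t=0$ are measured in $\mathbb F$ after extension by zero to negative times. With this convention, the constants in the linear estimates for differences do not depend on $T\le1$. Furthermore,
\begin{equation}\label{small2}
\|G\|_{L^p}\le CT^{1/p}\|G\|_{L^\infty},\qquad\|g\|_{\mathbb F}\le CT^{1/p}\|g\|_{\cC^\beta}\quad\text{if }g(0)=0 .
\end{equation}

By \eqref{small}, $\mathcal N_0$ has Lipschitz constant $CT^{a_0}$ into $\cC^\beta$. The maps $\mathcal N_1$ and $\mathcal N_2$ are Lipschitz into $L^\infty$ and $\cC^\beta$. By \eqref{small2}, they have Lipschitz constant $CT^{1/p}$ into $L^p$ and $\mathbb F$. It remains to consider
\[
(a[h]-a[h_0])\nabla^2h,\qquad(b[h]-b[h_0])\nabla^2v,\qquad(\mathbf n[h]-\mathbf n[h_0])\cdot\nabla v .
\]
By \eqref{small}, each first factor has norm and Lipschitz constant at most $CT^{a_0}$ in $\cC^\beta$. This space acts by multiplication on $\cC^\beta$, $L^p$ and $\mathbb F$.

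Hence the Lipschitz constant of $\mathcal T$ on a ball of fixed radius tends to zero with $T$. The image of a fixed centre stays bounded as $T\to0$. For a large radius and small $T$, the map $\mathcal T$ is therefore a contraction of the ball into itself. This gives existence and, since $\mathcal T$ depends continuously on the data and the path, continuous dependence. Any two solutions lie in a common ball, so they agree for a short time. Restarting at the last time of agreement gives uniqueness.
\end{proof}

\end{document}
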